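\documentclass[leqno,12pt]{article}

\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{p}}
\newcommand{\bp}{\bullet}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Moduli Spaces of Fundamental Groups of Curves of Genus Zero: A Short Proof of Yang's Theorem}
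\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu Yang proved that a pointed stable curve of type $(0,n)$ over $\Fbar$ determines a closed point of the moduli space of admissible fundamental groups, and deduced his Homeomorphism Conjecture for the type $(0,4)$. We give a short proof of this theorem and of its pro-solvable version. Beyond the basic properties of admissible fundamental groups, the proof needs only the action of Frobenius on the cohomology of line bundles on the projective line. It uses no theta divisors, no reconstruction of inertia subgroups, and no combinatorial Grothendieck conjecture, and it treats smooth and singular curves together. We show that an open homomorphism of fundamental groups forces all cross-ratios of the two curves to agree up to one power of Frobenius. This sharpens Yang's Hom-type theorem, and shows that its converse half requires the same twist on all irreducible components.
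\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a prime number $p$ and an algebraic closure $\Fbar$ of $\mbF_{p}$. Let
$$X^{\bp}=(X,D_{X})$$
be a pointed stable curve of type $(g,n)$ over an algebraically closed field $k\supseteq\Fbar$, so that $X$ has arithmetic genus $g$ and $D_{X}$ is a set of $n$ marked points. We write $\Pi_{X^{\bp}}$ for the admissible fundamental group of $X^{\bp}$ or for its maximal pro-solvable quotient. One of these two meanings is fixed for the whole paper, and every statement holds for both. For a smooth curve, the admissible fundamental group is the tame fundamental group of $X\setminus D_{X}$.

In characteristic $0$ the analogous group depends only on $(g,n)$. A.~Tamagawa \cite{T1}, \cite{T2} discovered that in characteristic $p$ it can determine the curve: a smooth curve of genus $0$ over $\Fbar$ is determined, as a scheme, by its tame fundamental group. Y.~Yang studied the corresponding questions for singular curves \cite{Y0} and for open homomorphisms in place of isomorphisms \cite{Y1}; for open homomorphisms in the smooth case, see also his paper with Z.~Hu and R.~Zong \cite{HYZ}.

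We recall the formulation of \cite{Y1} in terms of moduli. Let $\overline M_{g,n}$ be the coarse moduli space over $\Fbar$ of pointed stable curves of type $(g,n)$. A point $q\in\overline M_{g,n}$ gives a curve $X_{q}^{\bp}$ over an algebraic closure of its residue field, and a group $\Pi_{q}\defeq\Pi_{X_{q}^{\bp}}$. The {\it moduli space of fundamental groups} $\overline\Pi_{g,n}$ is the set of isomorphism classes $[\Pi_{q}]$, with the topology generated by the sets
$$U_{G}\defeq\{[\Pi]\in\overline\Pi_{g,n}\mid G\ \text{is a quotient of}\ \Pi\},$$
where $G$ runs over the finite groups. Two points are {\it Frobenius equivalent}, written $q_{1}\sim_{fe}q_{2}$, if there is an isomorphism of their dual semi-graphs which is realized, on each normalized component separately, by an isomorphism of schemes \cite[Definition 3.1]{Y1}. Here each component, with its special points, is taken over its smallest algebraically closed field of definition. Yang's {\it Homeomorphism Conjecture} predicts that $q\mapsto[\Pi_{q}]$ induces a homeomorphism from $\overline\mfM_{g,n}\defeq|\overline M_{g,n}|/\!\sim_{fe}$ onto $\overline\Pi_{g,n}$.

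Our purpose is to give a short proof of the main theorem of \cite{Y1} (Theorems 0.2 and 6.7 there).

\begin{theorem}\label{thmA}
If $q\in\overline M_{0,n}$ is a closed point, then $[\Pi_{q}]$ is a closed point of $\overline\Pi_{0,n}$. Moreover, $q\mapsto[\Pi_{q}]$ induces a homeomorphism $\overline\mfM_{0,4}\to\overline\Pi_{0,4}$.
\end{theorem}

As in \cite{Y1}, this is deduced from a statement about homomorphisms. Let $X_{1}^{\bp}$ be a curve over $\Fbar$. A curve over $k$ will be called a {\it Frobenius twist} of $X_{1}^{\bp}$ if it is $k$-isomorphic to the base change of $X_{1}^{\bp}$ along $\Fbar\to k$, $c\mapsto c^{u}$, for some power $u$ of $p$. Isomorphisms are allowed to permute the marked points.

\begin{theorem}\label{thmB}
Let $X_{1}^{\bp}$ and $X_{2}^{\bp}$ be pointed stable curves of type $(0,n)$ over $\Fbar$ and over an algebraically closed field $k_{2}\supseteq\Fbar$, respectively. An open continuous homomorphism $\Pi_{X_{1}^{\bp}}\to\Pi_{X_{2}^{\bp}}$ exists if and only if $X_{2}^{\bp}$ is a Frobenius twist of $X_{1}^{\bp}$. In that case $X_{2}^{\bp}$ is defined over $\Fbar$, the two curves are Frobenius equivalent, and
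$$\Hom^{\rm open}(\Pi_{X_{1}^{\bp}},\Pi_{X_{2}^{\bp}})=\Isom(\Pi_{X_{1}^{\bp}},\Pi_{X_{2}^{\bp}}).$$
\end{theorem}

\begin{remark}
In \cite[Theorems 0.3 and 6.6]{Y1} the criterion is Frobenius equivalence, whose definition allows a different twist on each component. The two criteria agree if $X_{1}^{\bp}$ is smooth or $n\leq5$. In general our ``only if'' is the stronger statement, and it shows that the ``if'' half, with the componentwise definition, is false for $n=6$ (Proposition \ref{fe}). That half has to be read with a single twist of the whole curve, as in the informal description of $\sim_{fe}$ in \cite[Section 1.5]{Y2}. For the same reason we have stated the first assertion of Theorem \ref{thmA} for points $q$; it then applies to every representative of an equivalence class.
\end{remark}

The proof in \cite{Y1} starts from two formulas, one for the maximum and one for the limit of the averages of generalized Hasse-Witt invariants. Both concern curves of arbitrary genus and rest on the theory of Raynaud-Tamagawa theta divisors (see \cite{T2}, \cite{Y2}). The first is used to reconstruct inertia subgroups and their field structures, and the second to prove a combinatorial Grothendieck conjecture for surjections. An induction on $n$ then reduces the theorem to the smooth case, whose proof again uses the averages (see \cite{HYZ}). These intermediate results have their own interest. We neither use nor recover them in general.

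Our method is as follows. To a character $\chi$ of $\Pi$ with values in a finite field of characteristic $p$, attach the number $\gamma(\chi)=\dim H^{1}(\Pi,\chi)$. It cannot decrease when $\chi$ is pulled back along a surjection $\phi:\Pi_{X_{1}^{\bp}}\to\Pi_{X_{2}^{\bp}}$. We use this in two steps.

\begin{enumerate}
\item On a curve of type $(0,n)$, one explicit character has $\gamma=n-2$. In positive genus, the Riemann-Roch theorem forbids so large a value on a curve of the same Euler characteristic. Hence $\phi$ pulls coverings of genus $0$ back to coverings of genus $0$. The cyclic ones are those with two branch points, and linear algebra then yields a bijection between the marked points.
\item For suitable characters, $\gamma$ vanishes exactly when the projections of the marked points to a given component satisfy an $\mbF_{p}$-linear relation. This test is valid on singular curves. Applied to a Kummer covering, it recovers every cross-ratio, including the degenerate values $0,1,\infty$. The cross-ratios determine the stable curve, so the dual graph needs no separate treatment.
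\end{enumerate}

Several ideas here are due to others. Controlling ramification by comparing the maxima of $\gamma$ on corresponding open subgroups is Yang's idea \cite[Section 4]{Y1}. Proposition \ref{values} (a) is the genus $0$ case of his formula in \cite{Y2}; our point is that this case suffices and has a direct proof. The last step of the proof of Theorem \ref{marked} adapts Tamagawa's reconstruction of field structures \cite[Proposition 5.3]{T2}. Encoding a coordinate as a linear relation on a Kummer covering is also Tamagawa's device \cite{T1}, \cite{T2}, and it is used in \cite{HYZ} and \cite[Section 6]{Y1}. The description of $\gamma$ by eigensheaves and its upper bound are classical (cf.\ \cite{B}), and Lemma \ref{cross} goes back to \cite{GHP}. We include proofs of all these ingredients.

Section \ref{sec1} collects standard facts on admissible coverings and on curves of genus $0$. Section \ref{sec2} computes the values of $\gamma$ that we need. Sections \ref{sec3} and \ref{sec4} carry out the two steps above. Section \ref{sec5} deduces Theorems \ref{thmA} and \ref{thmB}.

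\section{Admissible coverings of curves of genus $0$}\label{sec1}

All base fields are algebraically closed and contain $\Fbar$, and all homomorphisms of profinite groups are continuous.

\subsection{Admissible fundamental groups}

A Galois admissible covering $f:Z^{\bp}\to X^{\bp}$ is the quotient map for a faithful action of a finite group on a pointed stable curve, subject to the following conditions. The nodes and marked points of $Z^{\bp}$ are the points over the nodes and marked points of $X^{\bp}$, respectively, and $f$ is \'etale elsewhere. All stabilizers are cyclic of order prime to $p$. The stabilizer of a node preserves the two branches and acts on their tangent lines by mutually inverse characters. The admissible fundamental group is the inverse limit of the Galois groups of these coverings; we let it act on them on the left.

We use the following foundational facts (see \cite[Expos\'e XIII]{SGA1} for smooth curves, and \cite[\S3]{M}, \cite[Th\'eor\`eme 2.2]{V} in general).

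\begin{proposition}\label{facts}
Let $X^{\bp}$ be a pointed stable curve of type $(g,n)$ with $n>0$.

(a) The group $\Pi_{X^{\bp}}$ is topologically finitely generated, and is unchanged by base change to another algebraically closed field. Its maximal prime-to-$p$ quotient is a free pro-prime-to-$p$ group (in the solvable case, the maximal pro-solvable quotient of such a group) of rank $2g+n-1$.

(b) If $q'\in\overline M_{g,n}$ lies in the closure of $q$, then $\Pi_{q'}$ is a quotient of $\Pi_{q}$. In particular, $\Pi_{X^{\bp}}$ is a quotient of the group of a smooth curve of type $(g,n)$.

(c) An open subgroup $H\subseteq\Pi_{X^{\bp}}$ is the group $\Pi_{X_{H}^{\bp}}$ of the corresponding covering $X_{H}^{\bp}$, whose type $(g_{H},n_{H})$ satisfies the Riemann-Hurwitz formula
$$2g_{H}-2+n_{H}=[\Pi_{X^{\bp}}:H]\,(2g-2+n).$$
\end{proposition}

The solvable case follows from the other one, because the kernel of the map from a profinite group to its maximal pro-solvable quotient has no nontrivial finite solvable quotient.

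\subsection{Cross-ratios}

Let $X^{\bp}$ be of type $(0,n)$, so that $n\geq3$ and $X$ is a tree of projective lines. For an irreducible component $C$, let
$$\pi_{C}:X\to C$$
be the retraction which is constant on every other component. By stability, $S_{C}\defeq\pi_{C}(D_{X})$ is the set of all nodes and marked points lying on $C$, and $\#S_{C}\geq3$.

Let $\Delta=(P_{0},P_{1},P_{\infty})$ be a triple of distinct marked points. There is a unique component $C_{\Delta}$ on which their images are distinct. Identify it with $\mbP^{1}$ so that these images are $0,1,\infty$, and write
$$x_{\Delta}:X\to\mbP^{1}$$
for the retraction onto it. The values $x_{\Delta}(P)$, $P\in D_{X}$, are the {\it cross-ratios} of $X^{\bp}$.

\begin{lemma}\label{cross}
Let $X^{\bp}$ and $Y^{\bp}$ be of type $(0,n)$ over $k$. A bijection $\tau:D_{X}\to D_{Y}$ with $x_{\tau\Delta}(\tau P)=x_{\Delta}(P)$ for all $\Delta$ and $P$ extends to a $k$-isomorphism $X\to Y$.
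\end{lemma}

\begin{proof}
Every component has the form $C_{\Delta}$, and $C_{\Delta}=C_{\Delta'}$ if and only if $x_{\Delta}$ is injective on $\Delta'$. So $C_{\Delta}\mapsto C_{\tau\Delta}$ is a bijection between the sets of components. By hypothesis, corresponding components are isomorphic compatibly with the projections of the marked points.

It remains to compare the gluings. A node divides $D_{X}$ into two parts with at least two elements each, and by stability different nodes give different partitions. Hence $z\in S_{C}$ and $z'\in S_{C'}$ are the two branches of one node if and only if $D_{X}\cap\pi_{C}^{-1}(z)$ and $D_{X}\cap\pi_{C'}^{-1}(z')$ are complementary in $D_{X}$. This condition is preserved by $\tau$.
\end{proof}

\subsection{Characters}\label{characters}

Let $\mbF\subseteq\Fbar$ be the field with $p^{t}$ elements, and put $N\defeq p^{t}-1$. A {\it character} is a homomorphism $\chi:\Pi_{X^{\bp}}\to\mbF^{\times}$. For the moment the genus of $X^{\bp}$ is arbitrary. Let $f:Z\to X$ be the covering defined by $\ker\chi$. An {\it eigenfunction} is a function $w$ on $Z$ such that $w\circ\sigma=\chi(\sigma)w$ for all $\sigma\in\Pi_{X^{\bp}}$. The regular eigenfunctions form a direct summand
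$$\mcL_{\chi}\subseteq f_{*}\mcO_{Z}.$$

Let $C$ be a smooth component of $X$. The rational eigenfunctions on $f^{-1}(C)$ form a line over the function field of $C$. If $w$ is a nonzero one, then $w^{N}$ is a rational function on $C$, and the {\it exponent}
$$a_{z}(\chi)\defeq\ord_{z}(w^{N})\bmod N\qquad(z\in C)$$
does not depend on $w$. Exponents are additive in $\chi$, and their sum over $C$ is zero. By Kummer theory, the ramification index over $z$ is the order of $a_{z}(\chi)$ in $\mbZ/N\mbZ$. By admissibility, the exponents at the two branches of a node are opposite. If $\chi$ is restricted to an open subgroup, the exponents are multiplied by the ramification indices of the corresponding covering, as one sees by pulling back $w$.

Now suppose that $X^{\bp}$ has type $(0,n)$. Let $A_{X}$ be the group of divisors of degree zero on $D_{X}$ with coefficients in $\mbZ/N\mbZ$. We put
$$a(\chi)\defeq\sum_{P\in D_{X}}a_{P}(\chi)P,$$
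and write $\supp(\chi)$ for its support, which is the set of marked points where $\chi$ is ramified.

\begin{lemma}\label{kummer}
(a) The map $\chi\mapsto a(\chi)$ is an isomorphism $\Hom(\Pi_{X^{\bp}},\mbF^{\times})\to A_{X}$. The exponents of $\chi$ on a component $C$ are the coefficients of $\pi_{C*}a(\chi)$.

(b) The covering defined by a character $\chi\neq1$ has genus $0$ if and only if $\#\supp(\chi)=2$.
\end{lemma}

\begin{proof}
(a) Adding the exponents on all components shows that $a(\chi)$ has degree zero. Adding those on the components beyond a given node of $C$ gives the second assertion. If $a(\chi)=0$, the covering is therefore \'etale, hence trivial, since $X$ is a tree of projective lines. Thus the map is injective, and both groups have $N^{n-1}$ elements by Proposition \ref{facts} (a).

(b) If there are two branch points, both are totally ramified by (a), and the Riemann-Hurwitz formula gives genus $0$. The same formula shows that the genus depends only on the exponents at the marked points, so for the converse we may take $X$ smooth. A nontrivial cyclic subgroup of ${\rm PGL}_{2}(k)$ of order prime to $p$ is conjugate to a group of scalings, and its quotient map has exactly two branch points.
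\end{proof}

\section{Maximum and vanishing of generalized Hasse-Witt invariants}\label{sec2}

We keep the field $\mbF$ and the integer $N=p^{t}-1$ of Section \ref{characters}.

\begin{definition}
The {\it generalized Hasse-Witt invariant} of a character $\chi:\Pi\to\mbF^{\times}$ of a topologically finitely generated profinite group is
$$\gamma(\chi)\defeq\dim_{\mbF}H^{1}(\Pi,\mbF(\chi)),$$
where $\mbF(\chi)$ is $\mbF$ with $\Pi$ acting through $\chi$. If $X^{\bp}$ has genus $0$ and $d$ is a divisor on $D_{X}$ of degree divisible by $N$, we write $\gamma(d)$ for the invariant of the character $\chi$ with $a(\chi)=d\bmod N$.
\end{definition}

Inflation is injective on $H^{1}$, and the $p$th power map is a semilinear isomorphism $\mbF(\chi)\to\mbF(\chi^{p})$. Hence, for every surjection $\phi$ onto $\Pi$,
\begin{equation}\label{mono}
\gamma(\chi\circ\phi)\geq\gamma(\chi),\qquad\gamma(\chi^{p})=\gamma(\chi).
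\end{equation}

Let $F$ be a $p^{t}$-linear endomorphism of a finite-dimensional $k$-vector space. The space decomposes functorially into a part where $F$ is bijective and a part where $F$ is nilpotent. The dimension of the first part is the {\it stable rank} of $F$. It is additive in short exact sequences, and it equals $\dim_{\mbF}\ker(F-1)$ (cf.\ \cite[Section 9]{Se}).

\begin{lemma}\label{upper}
Let $X^{\bp}$ be of type $(g,n)$ with $n>0$, and let $\chi\neq1$ be a character of $\Pi_{X^{\bp}}$.

(a) The invariant $\gamma(\chi)$ is the stable rank of the endomorphism $F$ of $H^{1}(X,\mcL_{\chi})$ induced by $w\mapsto w^{p^{t}}$.

(b) We have $\gamma(\chi)\leq g+n-2$.
\end{lemma}

\begin{proof}
(a) Let $Z\to X$ be the covering defined by $\chi$, and $G$ its Galois group. The order of $G$ is prime to $p$, and a Galois covering of $Z$ of $p$-power degree is admissible if and only if it is \'etale. So
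$$H^{1}(\Pi_{X^{\bp}},\mbF(\chi))=\big(\Hom(\ker\chi,\mbF)\otimes_{\mbF}\mbF(\chi)\big)^{G}=\big(H^{1}_{\text{\rm\'et}}(Z,\mbF)\otimes_{\mbF}\mbF(\chi)\big)^{G}.$$
The Artin-Schreier sequence identifies $H^{1}_{\text{\rm\'et}}(Z,\mbF)$ with the kernel of $F-1$ on $H^{1}(Z,\mcO_{Z})$. Since $\mcL_{\chi}=(f_{*}\mcO_{Z}\otimes_{\mbF}\mbF(\chi))^{G}$, the space above is the kernel of $F-1$ on $H^{1}(X,\mcL_{\chi})$.

(b) By Proposition \ref{facts} (b) and (\ref{mono}), we may assume that $X$ is smooth. An eigenfunction $w$ is regular over $z$ if and only if $\ord_{z}(w^{N})\geq0$. So $\mcL_{\chi}$ is a line bundle with $\mcL_{\chi}^{\otimes N}\cong\mcO_{X}(-E)$, where the coefficients of $E$ are the representatives in $[0,N-1]$ of the exponents. As $\deg E<nN$, we get $\deg\mcL_{\chi}\geq1-n$. Also $H^{0}(X,\mcL_{\chi})=0$, because $Z$ is connected and $\chi\neq1$. The Riemann-Roch theorem gives $\dim H^{1}(X,\mcL_{\chi})=g-1-\deg\mcL_{\chi}\leq g+n-2$.
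\end{proof}

We turn to genus $0$. Let $E=\sum e_{z}z$ be an effective divisor on $\mbP^{1}$ of degree $sN$, $s\geq1$, and let $h_{E}$ be a binary form with divisor $E$. We denote by $\rho(E)$ the stable rank of
$$\xi\mapsto h_{E}\,\xi^{p^{t}}\quad\text{on}\quad H^{1}(\mbP^{1},\mcO(-s)).$$
This space has dimension $s-1$. Rescaling $h_{E}$ does not change $\rho(E)$.

\begin{lemma}\label{line}
(a) If $s=1$, then $\rho(E)=0$.

(b) If $s=2$, then $\rho(E)=0$ if and only if the coefficient of $T^{N}$ in the polynomial $\prod_{z\neq\infty}(T-z)^{e_{z}}$ is zero.

(c) If $E=(p-1)\sum_{j=0}^{t-1}p^{j}R_{j}$, where each $R_{j}$ is a reduced divisor of degree $s$, then $\rho(E)=s-1$.
\end{lemma}

\begin{proof}
In (a) the space is zero. In (b) it is spanned by the \v{C}ech class of $(UV)^{-1}$, where $U,V$ are homogeneous coordinates. Its image, the class of $h_{E}(UV)^{-N-1}$, is this generator multiplied by the coefficient of $(UV)^{N}$ in $h_{E}$.

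For (c), let $h_{j}$ be a form with divisor $R_{j}$, and put $F_{j}(\xi)\defeq h_{j}^{p-1}\xi^{p}$. Our endomorphism is $F_{0}\circ F_{1}\circ\dots\circ F_{t-1}$. Multiplication by $h_{j}$ identifies $\mcO(-s)$ with the ideal sheaf $\mcO(-R_{j})$, and $F_{j}$ with the $p$th power map on this ideal. The exact sequence $0\to\mcO(-R_{j})\to\mcO\to\mcO_{R_{j}}\to0$ gives
$$H^{1}(\mbP^{1},\mcO(-R_{j}))=k^{s}/k\cdot(1,\dots,1),$$
where the $p$th power map acts coordinatewise. So each $F_{j}$ is bijective.
\end{proof}

Let $X^{\bp}$ be of type $(0,n)$. Fix a character $\chi$ and a component $C_{0}$ with $\pi_{C_{0}*}a(\chi)\neq0$. On each component $C\neq C_{0}$, let $z_{C}$ be the node leading towards $C_{0}$. For every component $C$, let $E_{C}$ be the divisor which lifts $\pi_{C*}a(\chi)$ with coefficients in $[0,N-1]$, except that for $C\neq C_{0}$ the coefficient of $z_{C}$ is taken in $[1,N]$. The degree of each $E_{C}$ is a positive multiple of $N$.

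\begin{lemma}\label{tree}
In this situation, $\gamma(\chi)=\sum_{C}\rho(E_{C})$.
\end{lemma}

\begin{proof}
Number the components $C_{0},C_{1},\dots$ so that every union $C_{0}\cup\dots\cup C_{j}$ is connected. For $j\geq1$, the component $C_{j}$ meets the earlier ones only at $z_{C_{j}}$. Let $\mcL_{j}$ be the sheaf of regular eigenfunctions on the reduced inverse image of $C_{0}\cup\dots\cup C_{j}$, and put $\mcL_{-1}\defeq0$. Taking eigenspaces is exact, so restriction gives exact sequences, compatible with $F$,
$$0\to\mcM_{j}\to\mcL_{j}\to\mcL_{j-1}\to0.$$
Here $\mcM_{j}$ consists of the regular eigenfunctions on the smooth curve $f^{-1}(C_{j})_{\rm red}$ which, if $j\geq1$, vanish over $z_{C_{j}}$.

An eigenfunction $w$ is regular over $z$ when $\ord_{z}(w^{N})\geq0$, and vanishes there when $\ord_{z}(w^{N})>0$. Hence $\mcM_{j}$ is a line bundle on $C_{j}$, and multiplication identifies $\mcM_{j}^{\otimes N}$ with the ideal sheaf of $E_{C_{j}}$. Thus $\mcM_{j}\cong\mcO(-s)$ with $s=\deg(E_{C_{j}})/N\geq1$. Since $F(w)=w^{N}\cdot w$, the stable rank of $F$ on $H^{1}(\mcM_{j})$ is $\rho(E_{C_{j}})$.

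As $H^{0}(\mcM_{j})=0$, induction gives $H^{0}(\mcL_{j})=0$ for all $j$. So the sequences stay exact after applying $H^{1}$, and the lemma follows from Lemma \ref{upper} (a).
\end{proof}

\begin{proposition}\label{values}
Let $X^{\bp}$ be a pointed stable curve of type $(0,n)$.

(a) For $\mbF=\mbF_{p^{n}}$ there is a character $\chi\neq1$ with $\gamma(\chi)=n-2$.

(b) Let $\mbF$ be arbitrary, and let $d\neq0$ be an effective divisor on $D_{X}$ of degree divisible by $N$. If $C_{0}$ is a component such that all coefficients of $\pi_{C_{0}*}d$ are less than $N$, then
$$\gamma(d)=\rho(\pi_{C_{0}*}d).$$
\end{proposition}

\begin{proof}
(a) Write $D_{X}=\{P_{0},\dots,P_{n-1}\}$. Since $(p-1)\sum_{j=0}^{n-1}p^{j}=N$, there is a character with
$$a(\chi)=-(p-1)\sum_{j=0}^{n-1}p^{j}P_{j}.$$
For a component $C$, regard $S_{C}$ as a reduced divisor. The divisor
$$(p-1)\sum_{j=0}^{n-1}p^{j}\big(S_{C}-\pi_{C}(P_{j})\big)$$
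lifts $\pi_{C*}a(\chi)$, and its coefficient at each point of $S_{C}$ lies in $[1,N-1]$. So it is $E_{C}$, for any choice of $C_{0}$. Lemma \ref{line} (c) gives $\rho(E_{C})=\#S_{C}-2$. If $X$ has $\delta$ nodes, it has $\delta+1$ components, and Lemma \ref{tree} gives
$$\gamma(\chi)=\sum_{C}(\#S_{C}-2)=(n+2\delta)-2(\delta+1)=n-2.$$

(b) We have $E_{C_{0}}=\pi_{C_{0}*}d$. Let $C\neq C_{0}$. The marked points $P$ with $\pi_{C}(P)\neq z_{C}$ all have the same image in $C_{0}$, so their total multiplicity $b$ in $d$ is less than $N$. Therefore $E_{C}$ has total multiplicity $b$ away from $z_{C}$ and multiplicity $N-b$ at $z_{C}$. By Lemma \ref{line} (a), $\rho(E_{C})=0$. Now apply Lemma \ref{tree}.
\end{proof}

\section{Reconstruction of marked points from surjections}\label{sec3}

In this section and the next, $X_{1}^{\bp}$ and $X_{2}^{\bp}$ are pointed stable curves of type $(0,n)$ over fields $k_{1}$ and $k_{2}$. We put $\Pi_{i}\defeq\Pi_{X_{i}^{\bp}}$ and fix an open homomorphism
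$$\phi:\Pi_{1}\to\Pi_{2}.$$

\begin{lemma}\label{surj}
The homomorphism $\phi$ is surjective.
\end{lemma}

\begin{proof}
Let $e$ be the index of its image. By Proposition \ref{facts} (a) and (c), the maximal prime-to-$p$ quotient of the image has rank $e(n-2)+1$, while that of $\Pi_{1}$ has rank $n-1$. So $e(n-2)\leq n-2$, and $e=1$.
\end{proof}

\begin{proposition}\label{genus}
If an open subgroup $H_{2}\subseteq\Pi_{2}$ defines a covering of genus $0$, then so does $H_{1}\defeq\phi^{-1}(H_{2})$.
\end{proposition}

\begin{proof}
Let $(g_{1},n_{1})$ and $(0,n_{2})$ be the types of the two coverings. They have the same degree, so $2g_{1}+n_{1}=n_{2}$. By Proposition \ref{values} (a), $H_{2}$ has a character $\chi\neq1$ with $\gamma(\chi)=n_{2}-2$. By (\ref{mono}) and Lemma \ref{upper} (b),
$$n_{2}-2\leq\gamma(\chi\circ\phi|_{H_{1}})\leq g_{1}+n_{1}-2=n_{2}-2-g_{1}.$$
Hence $g_{1}=0$.
\end{proof}

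\begin{theorem}\label{marked}
Fix a finite field $\mbF\subseteq\Fbar$ with $N=\#\mbF^{\times}\geq2$. There are a bijection $\tau:D_{X_{1}}\to D_{X_{2}}$ and a power $u$ of $p$ with the following properties.

(a) For every character $\chi:\Pi_{2}\to\mbF^{\times}$, we have $\tau_{*}a(\chi\circ\phi)=u\cdot a(\chi)$.

(b) The map $\tau$ is the only bijection which carries $\supp(\chi\circ\phi)$ onto $\supp(\chi)$ for every such $\chi$.

(c) For every divisor $d$ on $D_{X_{1}}$ of degree divisible by $N$, we have $\gamma(d)\geq\gamma(\tau_{*}d)$.
\end{theorem}

\begin{proof}
By Lemma \ref{kummer} (a), pulling back characters defines a homomorphism $\phi^{*}:A_{X_{2}}\to A_{X_{1}}$. It is injective, hence bijective. Call an element a {\it dipole} if it has the form $c(P-P')$ with $P\neq P'$ and $c\in(\mbZ/N\mbZ)^{\times}$. By Lemma \ref{kummer} (b), dipoles correspond to the characters of order $N$ whose covering has genus $0$. So $\phi^{*}$ sends dipoles to dipoles, by Proposition \ref{genus}.

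Fix $O\in D_{X_{2}}$, and put $v_{P}\defeq\phi^{*}(P-O)$ for $P\in D_{X_{2}}\setminus\{O\}$. These $n-1$ dipoles form a basis of $A_{X_{1}}$. Hence their supports are distinct, and no three of the supports lie in a set of three points. Any two of the supports meet, because the difference of two distinct $v_{P}$ is again a dipole. It follows that all the supports contain one point $O'$: if two of them are $\{O',B\}$ and $\{O',B'\}$, a support missing $O'$ would have to be $\{B,B'\}$. Thus
$$v_{P}=u_{P}(P'-O'),\qquad u_{P}\in(\mbZ/N\mbZ)^{\times},$$
where $O\mapsto O'$, $P\mapsto P'$ is a bijection $D_{X_{2}}\to D_{X_{1}}$. Let $\tau$ be its inverse. For $P\neq R$, the dipole $v_{P}-v_{R}$ has $P'$ and $R'$ in its support, so its coefficient $u_{R}-u_{P}$ at $O'$ is zero. Therefore the formula in (a) holds with some $u\in(\mbZ/N\mbZ)^{\times}$.

We show that $u$ is the class of a power of $p$. Let $c\in[1,N-1]$ represent $u^{-1}$. Since $p$ has finite order modulo $N$, it suffices to show that $c$ is a power of $p$. Suppose not, and let $j$ be the largest power of $p$ dividing $c$. Then $0<j<c$ and $\binom{c}{j}\equiv c/j\not\equiv0\pmod p$. Choose a triple $\Delta=(P_{0},P_{1},P_{\infty})$ in $D_{X_{2}}$, and put
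$$d\defeq(N-j)P_{0}+cP_{1}+(N-c+j)P_{\infty}.$$
This divisor has degree $2N$ and coefficients in $[1,N-1]$. The coefficient of $T^{N}$ in $T^{N-j}(T-1)^{c}$ is $\pm\binom{c}{j}\neq0$. So $\gamma(d)>0$, by Proposition \ref{values} (b) for $C_{\Delta}$ and Lemma \ref{line} (b). On the other hand, $\phi^{*}(d)$ is supported on three points, with coefficients $1,b,b'$ in $[1,N-1]$. Their sum is a positive multiple of $N$ less than $2N$, so it is $N$. Then $\gamma(\phi^{*}(d))=0$, by Proposition \ref{values} (b) for $C_{\tau^{-1}\Delta}$ and Lemma \ref{line} (a). This contradicts (\ref{mono}), and (a) is proved.

By (a), $\tau$ carries $\supp(\chi\circ\phi)$ onto $\supp(\chi)$. Every pair of marked points is a support, and every marked point is the intersection of two pairs, so (b) follows. For (c), take $\chi$ with $a(\chi)=\tau_{*}d$. Then $a(\chi\circ\phi)=ud$, and (\ref{mono}) gives $\gamma(d)=\gamma(ud)\geq\gamma(\tau_{*}d)$.
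\end{proof}

\section{Reconstruction of cross-ratios from surjections}\label{sec4}

Assume now that $k_{1}=\Fbar$. Choose a power $r>p+1$ of $p$ such that all cross-ratios of $X_{1}^{\bp}$ lie in $\mbP^{1}(\mbF_{r})$, and put
$$\mbF\defeq\mbF_{r^{2}},\qquad m\defeq r+1,\qquad N\defeq r^{2}-1=(r-1)m.$$
Let $\mu_{m}\subseteq\mbF^{\times}$ be the group of $m$th roots of unity. Let $\tau$ and $u$ be given by Theorem \ref{marked} for this field $\mbF$.

\begin{theorem}\label{ratios}
For every triple $\Delta$ of distinct marked points of $X_{1}^{\bp}$ and every $P\in D_{X_{1}}$, we have
$$x_{\tau\Delta}(\tau P)=x_{\Delta}(P)^{u},$$
with the convention $\infty^{u}=\infty$.
\end{theorem}

\begin{proof}
Write $\Delta=(P_{0},P_{1},P_{\infty})$, $x_{1}\defeq x_{\Delta}$, $x_{2}\defeq x_{\tau\Delta}$, $\lambda_{1}\defeq x_{1}(P)$, and $\lambda_{2}\defeq x_{2}(\tau P)$. We may assume that $P$ is not in $\Delta$. Reordering $\Delta$ changes $\lambda_{1}$ and $\lambda_{2}$ by the same element of ${\rm PGL}_{2}(\mbF_{p})$, which permutes $0,1,\infty$ and commutes with the $u$th power map. One of $0,1,\infty$ differs from both $\lambda_{1}$ and $\lambda_{2}$. We may therefore assume that
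$$\lambda_{1}\neq\infty,\qquad\lambda_{2}\neq\infty.$$

\medskip\noindent
{\it Step 1: two Kummer coverings.} Let $\kappa_{1}$ and $\kappa_{2}$ be the characters of $\Pi_{1}$ and $\Pi_{2}$ with
$$a(\kappa_{1})=(r-1)(P_{0}-P_{\infty}),\qquad a(\kappa_{2})=\tau_{*}a(\kappa_{1}).$$
Both have image $\mu_{m}$, and $\kappa_{2}\circ\phi=\kappa_{1}^{u}$ by Theorem \ref{marked} (a). Put $H_{i}\defeq\ker\kappa_{i}$, and let $f_{i}:Y_{i}^{\bp}\to X_{i}^{\bp}$ be the corresponding covering. It is totally ramified over two marked points and unramified over the others, so $Y_{i}^{\bp}$ has type $(0,m(n-2)+2)$.

By Kummer theory, the inverse image of the component with coordinate $x_{i}$ is the projective line $y^{m}=x_{i}$, on which $\sigma\in\Pi_{i}$ multiplies $y$ by $\kappa_{i}(\sigma)$; indeed $y^{N}=x_{i}^{r-1}$ has the prescribed exponents. The retraction $y_{i}:Y_{i}\to\mbP^{1}$ onto this component satisfies
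$$y_{i}^{m}=x_{i}\circ f_{i},\qquad y_{i}\circ\sigma=\kappa_{i}(\sigma)\,y_{i}.$$
These identities hold on all of $Y_{i}$, since both sides are constant on the other components.

\medskip\noindent
{\it Step 2: their marked points.} We have $H_{1}=\phi^{-1}(H_{2})$, so $\phi$ restricts to a surjection $\psi:H_{1}\to H_{2}$. Theorem \ref{marked}, applied to $\psi$ with the same field $\mbF$, gives a bijection $\tau':D_{Y_{1}}\to D_{Y_{2}}$. We claim that
\begin{equation}\label{compat}
f_{2}\circ\tau'=\tau\circ f_{1},\qquad\tau'\circ\sigma=\phi(\sigma)\circ\tau'\quad(\sigma\in\Pi_{1}).
\end{equation}

Let $B,B'\in D_{X_{1}}$ be distinct, and let $\chi$ be the character of $\Pi_{2}$ with $a(\chi)=\tau B-\tau B'$. The nonzero exponents of $\chi$ and $\chi\circ\phi$ at marked points are units. Restriction to $H_{i}$ multiplies them by $1$ or $m$, and $m<N$. So the restrictions have supports $f_{2}^{-1}\{\tau B,\tau B'\}$ and $f_{1}^{-1}\{B,B'\}$, and $\tau'$ carries the second set onto the first. Intersecting over two choices of $B'$ proves the first identity.

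For a character $\theta$ of $H_{i}$ and $\sigma\in\Pi_{i}$, put $\theta^{\sigma}(h)\defeq\theta(\sigma h\sigma^{-1})$. Conjugation by $\sigma$ carries the inertia groups of a point $Q$ to those of $\sigma Q$, so $\supp(\theta^{\sigma})=\sigma^{-1}\supp(\theta)$. If $\theta$ is a character of $H_{2}$ and $\sigma\in\Pi_{1}$, then $(\theta\circ\psi)^{\sigma}=\theta^{\phi(\sigma)}\circ\psi$, whence
$$\tau'\big(\sigma^{-1}\supp(\theta\circ\psi)\big)=\phi(\sigma)^{-1}\supp(\theta).$$
The uniqueness in Theorem \ref{marked} (b) gives $\phi(\sigma)\circ\tau'\circ\sigma^{-1}=\tau'$, which is the second identity.

The map $y_{1}$ sends the marked points over $P_{0},P_{1},P_{\infty}$ bijectively onto $\{0\}\cup\mu_{m}\cup\{\infty\}$. Let $Q_{z}$ be the one with image $z$. Choose also a marked point $Q$ over $P$, and put $\eta_{1}\defeq y_{1}(Q)$. By the first identity of (\ref{compat}), $y_{2}(\tau'Q_{1})\in\mu_{m}$. After multiplying $y_{2}$ by an element of $\mu_{m}$, we may assume that this value is $1$. Put $\eta_{2}\defeq y_{2}(\tau'Q)$. Then (\ref{compat}) and $\kappa_{2}\circ\phi=\kappa_{1}^{u}$ give
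\begin{equation}\label{coords}
y_{2}(\tau'Q_{z})=z^{u}\quad(z\in\{0,\infty\}\cup\mu_{m}),\qquad\eta_{1}^{m}=\lambda_{1},\qquad\eta_{2}^{m}=\lambda_{2}.
\end{equation}

\medskip\noindent
{\it Step 3: a linear relation.} Since $\eta_{1}^{r+1}\in\mbF_{r}$, either $\eta_{1}=0$ or $\eta_{1}^{N}=1$; in both cases $\eta_{1}\in\mbF$. The $\mbF_{p}$-span of $\mu_{m}$ is a subfield of $\mbF_{r^{2}}$ with more than $r$ elements, so it is all of $\mbF$. Hence there are integers $b_{\zeta}\in[1,p]$ with
\begin{equation}\label{relation}
\eta_{1}+\sum_{\zeta\in\mu_{m}}b_{\zeta}\zeta=0.
\end{equation}
Their sum $b$ satisfies $2\leq b\leq pm<N$. Consider the effective divisor of degree $2N$
$$d\defeq(N-1)Q_{\infty}+(N-b)Q_{0}+Q+\sum_{\zeta\in\mu_{m}}b_{\zeta}Q_{\zeta}.$$
Recall that $\eta_{1},\eta_{2}\neq\infty$. In each of $y_{1*}d$ and $y_{2*}\tau'_{*}d$, the coefficient is therefore $N-1$ at $\infty$, at most $N-b+1$ at $0$, and at most $p+1$ elsewhere. All these numbers are less than $N$. So Proposition \ref{values} (b) applies on both curves, even if $\eta_{i}$ is $0$ or lies in $\mu_{m}$.

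By (\ref{coords}), the polynomials of Lemma \ref{line} (b) for these two divisors are
$$T^{N-b}(T-\eta_{1})\prod_{\zeta\in\mu_{m}}(T-\zeta)^{b_{\zeta}},\qquad T^{N-b}(T-\eta_{2})\prod_{\zeta\in\mu_{m}}(T-\zeta^{u})^{b_{\zeta}}.$$
They are monic of degree $N+1$, so in each the coefficient of $T^{N}$ is minus the sum of the roots. Thus (\ref{relation}) says that $\gamma(d)=0$. Theorem \ref{marked} (c) for $\psi$ gives $\gamma(\tau'_{*}d)=0$, which says that
$$\eta_{2}+\sum_{\zeta\in\mu_{m}}b_{\zeta}\zeta^{u}=0.$$
As $u$ is a power of $p$, comparison with the $u$th power of (\ref{relation}) yields $\eta_{2}=\eta_{1}^{u}$. Taking $m$th powers, we obtain $\lambda_{2}=\lambda_{1}^{u}$.
\end{proof}

\section{Closed points and the Homeomorphism Conjecture in genus $0$}\label{sec5}

\subsection{Open homomorphisms and Frobenius equivalence}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that an open homomorphism exists, and let $\tau$ and $u$ be as in Section \ref{sec4}. The base change of $X_{1}^{\bp}$ along $\Fbar\to k_{2}$, $c\mapsto c^{u}$, has cross-ratios $x_{\Delta}(P)^{u}$. By Theorem \ref{ratios} and Lemma \ref{cross}, it is isomorphic to $X_{2}^{\bp}$.

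Conversely, let $X_{2}^{\bp}$ be a Frobenius twist of $X_{1}^{\bp}$. Then it has a model over $\Fbar$ which is isomorphic to $X_{1}^{\bp}$ as a scheme with marked points, so the curves are Frobenius equivalent. Their groups are isomorphic by Proposition \ref{facts} (a). Every open homomorphism between the groups is surjective by Lemma \ref{surj}. It is then an isomorphism, because a surjective endomorphism of a topologically finitely generated profinite group is injective \cite[Proposition 2.5.2]{RZ}.
\end{proof}

\begin{proposition}\label{fe}
(a) Let $q_{1},q_{2}\in\overline M_{0,n}$, with $q_{1}$ closed. Suppose that at most one component $C$ of $X_{q_{1}}$ has $\#S_{C}>3$, as is the case when $X_{q_{1}}$ is smooth or $n\leq5$. Then $q_{1}\sim_{fe}q_{2}$ if and only if $X_{q_{2}}^{\bp}$ is a Frobenius twist of $X_{q_{1}}^{\bp}$.

(b) There are closed points $q_{1}\sim_{fe}q_{2}$ of $\overline M_{0,6}$ with $\Hom^{\rm open}(\Pi_{q_{1}},\Pi_{q_{2}})=\emptyset$.
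\end{proposition}

\begin{proof}
(a) We have just seen that a twist is Frobenius equivalent to the original curve. Suppose that $q_{1}\sim_{fe}q_{2}$, and choose $C$ with $\#S_{C}$ maximal. The given isomorphism of schemes on $C$ is semilinear over an isomorphism of the fields of constants. On a finite field of definition of $(C,S_{C})$, the latter is the $u$th power map for some power $u$ of $p$. The twist of $X_{q_{1}}^{\bp}$ by $u$ then agrees with $X_{q_{2}}^{\bp}$ on this component. It also agrees on the others, since a line with three labelled points has no moduli.

(b) For $\lambda,\mu\in\Fbar\setminus\{0,1\}$, let $X^{\bp}(\lambda,\mu)$ consist of two projective lines glued at $\infty$, one marked at $0,1,\lambda$ and the other at $0,1,\mu$. The curves $X^{\bp}(\lambda,\lambda)$ and $X^{\bp}(\lambda,\lambda^{p})$ are Frobenius equivalent: use the identity on the first line, and the Frobenius automorphism of the field of constants on the second. Choose $\lambda$ such that
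$$\lambda^{p}\notin\Big\{\lambda,\ \frac{1}{\lambda},\ 1-\lambda,\ \frac{1}{1-\lambda},\ \frac{\lambda}{\lambda-1},\ \frac{\lambda-1}{\lambda}\Big\};$$
this excludes finitely many values. Then the two components of $X^{\bp}(\lambda,\lambda^{p})$, each with its set of four special points, are not isomorphic over $\Fbar$. In every Frobenius twist of $X^{\bp}(\lambda,\lambda)$ they are. The assertion follows from Theorem \ref{thmB}.
\end{proof}

\subsection{The topology of the moduli spaces}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $q\in\overline M_{0,n}$ be closed, and let $[\Pi_{q'}]$ lie in the closure of $[\Pi_{q}]$. For every open normal subgroup $K\subseteq\Pi_{q'}$, the open set $U_{\Pi_{q'}/K}$ contains $[\Pi_{q'}]$, hence also $[\Pi_{q}]$. So the set of surjections $\Pi_{q}\to\Pi_{q'}/K$ is nonempty. It is finite, since $\Pi_{q}$ is topologically finitely generated. The inverse limit of these sets over $K$ is therefore nonempty, and gives a surjection $\Pi_{q}\to\Pi_{q'}$. By Theorem \ref{thmB}, $[\Pi_{q'}]=[\Pi_{q}]$. Thus $[\Pi_{q}]$ is a closed point.

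Now let $n=4$, so that $\overline M_{0,4}=\mbP^{1}_{\Fbar}$. By Proposition \ref{fe} (a), the generic point forms one equivalence class, and the other classes are the orbits of closed points under Frobenius and the permutations of the marked points. These orbits are finite. So the proper closed subsets of $\overline\mfM_{0,4}$ are the finite sets of classes of closed points.

The map $\overline\mfM_{0,4}\to\overline\Pi_{0,4}$ is well defined by Theorem \ref{thmB}, and surjective by definition. It is injective by the same theorem, since of two distinct classes at least one consists of closed points. It is a closed map by the first paragraph.

It remains to prove continuity. Let $G$ be a finite group, and let $W\subseteq\overline M_{0,4}$ be the set of points $q$ such that $G$ is a quotient of $\Pi_{q}$. We must show that $W$ is open. If $W\neq\emptyset$, it contains the generic point by Proposition \ref{facts} (b). So the geometric generic curve has a connected tame $G$-covering. This covering descends to a finite extension of the function field of $\overline M_{0,4}$. It then spreads out to a finite morphism $\mathcal{Z}\to\mbP^{1}_{B}$ with an action of $G$, where $B$ is an integral curve dominating $\mbP^{1}\setminus\{0,1,\infty\}$. After shrinking $B$, we may assume that $\mathcal{Z}\to B$ is smooth and proper with geometrically connected fibres, and that $\mathcal{Z}$ is a $G$-torsor away from the four marked sections. We may also assume that no element of order $p$ has a fixed point, because its fixed locus is proper over $B$ and misses the generic fibre. Every closed fibre is now a connected tame $G$-covering. So $W$ contains the image of $B$, whose complement is a finite set of closed points. Hence $W$ is open.
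\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[B]{B} I. I. Bouw, The $p$-rank of ramified covers of curves, {\it Compositio Math.} {\bf 126} (2001), 295--322.

\bibitem[GHP]{GHP} L. Gerritzen, F. Herrlich, M. van der Put, Stable $n$-pointed trees of projective lines, {\it Indag. Math.} {\bf 50} (1988), 131--163.

\bibitem[HYZ]{HYZ} Z. Hu, Y. Yang, R. Zong, Topological structures of moduli spaces of curves and anabelian geometry in positive characteristic, arXiv:2301.04864.

\bibitem[M]{M} S. Mochizuki, The geometry of the compactification of the Hurwitz scheme, {\it Publ. Res. Inst. Math. Sci.} {\bf 31} (1995), 355--441.

\bibitem[RZ]{RZ} L. Ribes, P. Zalesskii, {\it Profinite groups}, second edition, Springer, 2010.

\bibitem[Se]{Se} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, {\it Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

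\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[T1]{T1} A. Tamagawa, On the fundamental groups of curves over algebraically closed fields of characteristic $>0$, {\it Internat. Math. Res. Notices} (1999), no. 16, 853--873.

\bibitem[T2]{T2} A. Tamagawa, On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$, {\it Galois groups and fundamental groups}, Math. Sci. Res. Inst. Publ. {\bf 41}, Cambridge Univ. Press, 2003, 47--105.

\bibitem[V]{V} I. Vidal, {\it Contributions \`a la cohomologie \'etale des sch\'emas et des log-sch\'emas}, Th\`ese, Universit\'e Paris-Sud, 2001.

\bibitem[Y0]{Y0} Y. Yang, On the admissible fundamental groups of curves over algebraically closed fields of characteristic $p>0$, {\it Publ. Res. Inst. Math. Sci.} {\bf 54} (2018), 649--678.

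\bibitem[Y1]{Y1} Y. Yang, Moduli spaces of fundamental groups of curves in positive characteristic I, arXiv:2010.01806 (October 2020).

\bibitem[Y2]{Y2} Y. Yang, Maximums of generalized Hasse-Witt invariants and their applications to anabelian geometry, arXiv:2103.01073.

\end{thebibliography}

\end{document}
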